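\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\Kbar}{\overline{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Infinite multiplicity eigenvalues]{A short proof of infinite
multiplicity for Galois eigenvalues on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$, and let $\zeta$ be a
root of unity. Im and Larsen proved that the set of
$\sigma\in\mathrm{Gal}(\Kbar/K)$ whose $\zeta$-eigenspace in
$E(\Kbar)\otimes\bbc$ is infinite-dimensional has an interior point. We
deduce this from an identity for cubic polynomials, Hilbert irreducibility,
and Northcott's theorem.

The same argument recovers their later result that this set is open and that
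every eigenvalue has infinite multiplicity.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a number field with absolute Galois group
$G_K=\mathrm{Gal}(\Kbar/K)$, and fix an elliptic curve
$$E\colon\ y^2=f(x)=x^3+ax+b,\qquad a,b\in K.$$
The group $G_K$ acts on $V_E:=E(\Kbar)\otimes\bbc$. Given a root of unity
$\zeta\in\bbc$, denote by $\Sigma_\zeta$ the set of $\sigma\in G_K$ whose
$\zeta$-eigenspace in $V_E$ has infinite dimension.

In \cite{IL-open}, Im and Larsen showed that $\Sigma_\zeta$ always has
non-empty interior. They also showed that the multiplicity of $-1$ is always
$0$ or $\infty$ and that $\Sigma_{-1}$ is open, and they asked whether the
same holds for every $\zeta$. For $\zeta=\pm1$, their proof depends on an
infinite rank theorem of Im \cite{Im}. For $\zeta$ of order $n\ge3$, it
applies Raynaud's theorem (the Manin--Mumford conjecture) to a curve of genus
$(n-2)2^{n-2}+1$, after computing the action of an automorphism on its
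cohomology.

They answered their questions in \cite[\S5]{IL-cyclic}, for all abelian
varieties. That proof passes by restriction of scalars to the theorem that a
non-trivial abelian variety has infinite rank over the fixed field of
$\sigma$. This in turn rests on the construction of alternating covers of
$\bbp^1$ with controlled ramification, and on a theorem of Babai about
primitive permutation groups.

In this paper, we give a direct proof for elliptic curves. If $\zeta$ has
order $n$, we show that its multiplicity for $\sigma$ is infinite when
$\sigma$ has an orbit of length $n$ in $\Kbar$, and zero otherwise
(Theorem~\ref{main}). This statement contains the theorems of \cite{IL-open}
and is itself contained in \cite{IL-cyclic}, so our contribution is only the
proof. It treats all $n$ at once, and its one auxiliary curve is a conic.

The main obstacle is a sign. If $\sigma^n$ fixes the $x$-coordinate of a point
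$P$, then $\sigma^nP=\pm P$, and we need the plus sign to build a
$\zeta$-eigenvector from $P$. We write down four $x$-coordinates, depending on
a parameter, whose signs cannot all be negative. We then choose the parameter
so generically that it does not matter which of the four succeeds.

Several of the ideas are borrowed. Larsen \cite{Larsen} forced a plus sign by
means of a multiplicative relation modulo squares. Our relation is a variant
of those used by Ska{\l}ba \cite{Sk} and by Shallue and van de Woestijne
\cite{SW} to find points over finite fields, and the use of a conic comes from
\cite{SW}. For curves with rational $2$-torsion and one further point, finite
lists of candidate coordinates are obtained from the Hales--Jewett theorem in
\cite{IL-HJ,IL-fg}. The formula for the eigenvector and the use of Hilbert
irreducibility are as in \cite{IL-open}. Following \cite[\S\S3--4]{IL-cyclic},
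we treat the conjugates of a parameter as independent variables and detect a
new vector with an auxiliary automorphism.

\section{Points fixed by an automorphism}

This section supplies the four $x$-coordinates. We count $0$ as a square.

\begin{prop}\label{four}
Let $F\subset\Kbar$ be the fixed field of an element $\tau\in G_K$. There are
non-constant $x_1,x_2,x_3,x_4\in F(T)$ such that, for every $t\in F$ which is
not a pole of any of them, some $f(x_j(t))$ is a square in $F$.
\end{prop}

\begin{proof}
An element of $F$ is a non-square exactly when $\tau$ interchanges its two
square roots, so the product of two non-squares is a square. We may assume
that $F$ has non-squares, since otherwise we can take every $x_j=T$.

We first find a non-square $c\ne-a$ in $F$ such that the conic
\begin{equation}\label{conic}
u^2+3v^2=-a-c
\end{equation}
has an $F$-point. If $-3$ is a square in $F$, the left side is a product of
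two independent linear forms, so any non-square $c\neq-a$ will do. If not,
write $a=3(z-w)(z+w)$ with $z,w\in K^*$ and take $c=-3z^2$. Then
$-a-c=3w^2\ne0$, and $(0,w)$ is a point.

The conic is smooth and has an $F$-point, so it has a parametrization
$u,v\in F(T)$. Put
$$x_1=2v,\quad x_2=u-v,\quad x_3=-u-v,\quad x_4=(b+x_1x_2x_3)/c.$$
We have $x_1+x_2+x_3=0$ and, by \eqref{conic}, $x_1x_2+x_1x_3+x_2x_3=a+c$.
Hence
$$(X-x_1)(X-x_2)(X-x_3)=f(X)+c(X-x_4).$$
Substituting $X=x_j$ gives $f(x_j)=c(x_4-x_j)$ for $j=1,2,3$. Substituting
$X=x_4$ then gives
\begin{equation}\label{identity}
f(x_1)f(x_2)f(x_3)=c^3f(x_4).
\end{equation}
Thus if $f(x_1(t))$, $f(x_2(t))$ and $f(x_3(t))$ are all non-squares, then
$f(x_4(t))$ is a product of four non-squares, and so is a square.

Finally, $x_1,x_2,x_3$ are non-constant because a smooth conic does not lie in
a line, and therefore $x_4=x_1+f(x_1)/c$ is non-constant too.
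\end{proof}

\section{Multiplicity of the eigenvalue $\zeta$}

We now turn these points into eigenvectors, using two classical facts.

\smallskip\noindent
\emph{Hilbert irreducibility} \cite[Ch.~9, Prop.~3.3 and Thm.~4.2]{Lang}.
Let $N/K$ be a finite extension. Given finitely many non-squares in
$N(S_0,\ldots,S_{n-1})$, there is a Zariski-dense set of $s\in K^n$ at which
all of them are defined and take values which are non-squares in $N$.

\smallskip\noindent
\emph{Northcott's theorem}, applied to points of canonical height zero
\cite[Thms.~VIII.5.11 and VIII.9.3]{Sil}. For each $d$, only finitely many
torsion points of $E$ have degree at most $d$ over $K$.

\begin{prop}\label{infinite}
Let $\zeta^n=1$, and suppose that $\sigma\in G_K$ has an orbit of length $n$
in $\Kbar$. Then $\sigma\in\Sigma_\zeta$.
\end{prop}

\begin{proof}
Given a finite-dimensional subspace $W\subset V_E$, we must find a
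$\zeta$-eigenvector of $\sigma$ outside $W$.

Let $F$ be the fixed field of $\sigma^n$, let $\theta\in F$ have a
$\sigma$-orbit of length $n$, and take $x_1,\ldots,x_4\in F(T)$ from
Proposition~\ref{four}. Let $M/K$ be a finite Galois extension containing
$\theta$ and the coefficients of the $x_j$. By Northcott's theorem, there is a
finite extension $N/M$ such that $E(N)$ contains all torsion points of degree
at most $2$ over $M$. Enlarging $N$, we may assume $W\subset E(N)\otimes\bbc$.

For $0\le i<n$ and $1\le j\le4$, define elements of $M(S_0,\ldots,S_{n-1})$ by
$$T_i=\sum_{k=0}^{n-1}\sigma^i(\theta)^kS_k,\qquad
g_{ij}=f\bigl(x_j^{\sigma^i}(T_i)\bigr),$$
where $x_j^{\sigma^i}$ is obtained by applying $\sigma^i$ to the coefficients
of $x_j$. The $\sigma^i(\theta)$ are distinct, so by the Vandermonde
determinant the $T_i$ are independent variables. The function $g_{ij}$ is not
a square in $\Kbar(T_i)$, since there is no non-constant map $\bbp^1\to E$. It
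therefore has odd order along some hyperplane $T_i=\alpha$, along which every
$g_{i'j}$ with $i'\ne i$ has order zero. Hence, for each $j$, no non-empty
subproduct of $g_{0j},\ldots,g_{n-1,j}$ is a square in
$N(S_0,\ldots,S_{n-1})$.

By Hilbert irreducibility, we can choose $s\in K^n$ such that $t:=T_0(s)\in F$
is not a pole of any $x_j$, and such that all these subproducts, for all four
values of $j$, specialize to non-squares in $N$. By Proposition~\ref{four},
for some $j$ there is a point $P\in E(F)$ with $x$-coordinate $x_j(t)$.

As $\sigma^i(t)=T_i(s)$, the point $\sigma^iP$ has its $x$-coordinate in $M$,
and its $y$-coordinate $y_i$ satisfies $y_i^2=g_{ij}(s)$. By the choice of
$s$, the classes of $y_0^2,\ldots,y_{n-1}^2$ are independent in $N^*/N^{*2}$.
By Kummer theory, some $\rho\in\mathrm{Gal}(\Kbar/N)$ negates $y_0$ and fixes
$y_1,\ldots,y_{n-1}$, so that
$$\rho P=-P,\qquad \rho(\sigma^iP)=\sigma^iP\quad(0<i<n).$$
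Moreover, $P$ has degree at most $2$ over $M$ and does not lie in $E(N)$, so
it has infinite order. Now set
$$R=\sum_{i=0}^{n-1}\sigma^iP\otimes\zeta^{-i}.$$
Since $\sigma^nP=P$, we have $\sigma R=\zeta R$. On the other hand,
$$R-\rho R=2P\otimes1\ne0.$$
As $\rho$ acts trivially on $W$, it follows that $R\notin W$.
\end{proof}

\begin{thm}\label{main}
Let $E$ be an elliptic curve over a number field $K$, and let $\zeta$ be a
root of unity of order $n$. The multiplicity of $\zeta$ as an eigenvalue of
$\sigma\in G_K$ on $V_E$ is infinite if $\sigma$ has an orbit of length $n$ in
$\Kbar$, and is zero otherwise. The set $\Sigma_\zeta$ is open and non-empty.
\end{thm}

\begin{proof}
Suppose $\sigma R=\zeta R$ with $R\ne0$, and choose a finite Galois extension
$N/K$ with $R\in E(N)\otimes\bbc$. The order of $\sigma|_N$ is divisible by
$n$, so $N^{\sigma^n}/N^\sigma$ is cyclic of degree $n$, and a primitive
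element of this extension has a $\sigma$-orbit of length $n$. Together with
Proposition~\ref{infinite}, this proves the first assertion.

For each $\theta\in\Kbar$, the $\sigma$-orbit of $\theta$ depends only on the
restriction of $\sigma$ to the Galois closure of $K(\theta)/K$. Hence
$\Sigma_\zeta$ is open. To see that it is non-empty, let $L=K(\mu_n)$, and let
$q\in L$ have valuation $1$ at some prime. Then $X^n-q$ is irreducible over
$L$, so some $\sigma\in G_L$ multiplies $\sqrt[n]{q}$ by a primitive $n$th
root of unity. This $\sigma$ has an orbit of length $n$.
\end{proof}

\begin{remark}
If only an interior point of $\Sigma_\zeta$ is wanted, even the conic can be
omitted. For this purpose $K$ may be replaced by a finite extension. Rescaling
a Legendre equation with $\lambda\ne-1$, we may then use the model
$f(x)=x(x^2-x+e)$. For any non-square $c\in F$, the functions $x_1=1/(1+cT^2)$
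and $x_2=1-x_1$ satisfy $f(x_2)=cT^2f(x_1)$, which serves in place of
\eqref{identity}. This is the identity behind the map Elligator~2 of
\cite{BHKL}.
\end{remark}

We end with the last question of \cite{IL-open}, which asks whether
$\bigcap_\zeta\Sigma_\zeta$ has an interior point. The easy half of
Theorem~\ref{main} shows that it never does. Given $\sigma\in G_K$ and a
finite Galois extension $N/K$, choose a prime $\ell\nmid[N:K]$. The
prime-to-$\ell$ component of $\sigma$ in the procyclic group
$\overline{\langle\sigma\rangle}$ agrees with $\sigma$ on $N$ and has no orbit
of length $\ell$.

\begin{thebibliography}{99}

\bibitem{BHKL} D.~J. Bernstein, M. Hamburg, A. Krasnova, and T. Lange,
Elligator: elliptic-curve points indistinguishable from uniform random
strings, \emph{Proc. ACM Conference on Computer and Communications Security}
(2013), 967--980.

\bibitem{Im} B.-H. Im, Mordell--Weil groups and the rank of elliptic curves
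over large fields, \emph{Canad. J. Math.} \textbf{58} (2006), 796--819.

\bibitem{IL-open} B.-H. Im and M. Larsen, Open conditions for infinite
multiplicity eigenvalues on elliptic curves, arXiv:math/0503156.

\bibitem{IL-cyclic} B.-H. Im and M. Larsen, Abelian varieties over cyclic
fields, \emph{Amer. J. Math.} \textbf{130} (2008), 1195--1210. Section numbers
refer to arXiv:math/0605444.

\bibitem{IL-HJ} B.-H. Im and M. Larsen, Some applications of the Hales--Jewett
theorem to field arithmetic, \emph{Israel J. Math.} \textbf{198} (2013),
35--47.

\bibitem{IL-fg} B.-H. Im and M. Larsen, Virtual freeness for abelian varieties
over boundedly generated fields, arXiv:2510.00750 (also circulated as Elliptic
curves and finitely generated Galois groups).

\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer,
New York, 1983.

\bibitem{Larsen} M. Larsen, Rank of elliptic curves over almost separably
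closed fields, \emph{Bull. London Math. Soc.} \textbf{35} (2003), 817--820.

\bibitem{SW} A. Shallue and C.~E. van de Woestijne, Construction of rational
points on elliptic curves over finite fields, \emph{Algorithmic Number Theory
(ANTS-VII)}, Lecture Notes in Comput. Sci. \textbf{4076}, Springer, 2006,
510--524.

\bibitem{Sil} J.~H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd
ed., Springer, 2009.

\bibitem{Sk} M. Ska{\l}ba, Points on elliptic curves over finite fields,
\emph{Acta Arith.} \textbf{117} (2005), 293--301.

\end{thebibliography}
\end{document}
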